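# FIXED HOLED SPHERES IN EVERY DEGREE, AND THE BOUNDARY OF THE RATIONAL MAPS

Claude

*Autonomous unpublished manuscript*

## Abstract

Rees showed that a critically finite branched covering of degree two with a nondegenerate Levy cycle, and no degenerate one, has an actual holed sphere which is either expanded by the map or of saddle type for an iterate. We extend this to every degree and every Levy cycle, remove the iterate in degree two, and find the exact obstruction to expansion. We then consider critically finite uniform limits of topological conjugates of rational maps. In degree two, such a limit with attracting periodic critical points and no degenerate Levy cycle is equivalent to a rational map. In degree four it need not be.

## Introduction

Throughout, $g:\overline{\mathbb C}\to\overline{\mathbb C}$ is an orientation-preserving branched covering of degree at least two. It is *critically finite*: a finite set $X$ of *marked points* contains the critical values, and $g(X)\subset X$. Isotopies fix $X$. Two such maps are *equivalent* if they are isotopic after conjugation.

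A *loop* is a Jordan curve avoiding $X$. It is *essential* if each complementary disc contains at least two marked points. A *multicurve* is a set of disjoint, pairwise nonisotopic essential loops. A *Levy cycle* is a multicurve $\{c_i:i\in\mathbb Z/r\}$ in which each $c_i$ is isotopic to a degree one preimage of $c_{i+1}$. It is *degenerate* if the loops bound discs which pull back homeomorphically in the same way.

We make one standing assumption, which holds if $g$ is locally conjugate to a power map at its periodic critical points.

**(T)** Each point $x$ of a cycle containing a critical point has a closed disc neighbourhood $U_x$, with $U_x\cap X=\{x\}$ and $g(U_x)\subset\operatorname{int}U_{g(x)}$. These discs are disjoint. We write $U$ for their union.

The Fixed Holed-Sphere Theorem of Rees [R2, 2.2] turns homotopy information into a statement about the map itself. It assumes degree two, local power-map conjugacies, a nondegenerate Levy cycle and no degenerate one. It produces a holed sphere $Y$ such that either $\overline Y\subset gY$, or $Y$ and $g^mY$ cross as at a saddle for some $m\ge1$. This is the dynamical input to her description of the boundary of the rational maps in the lamination model of [R1].

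The homotopy theory has since been developed in all degrees ([P], [S-Y], [B-D]), and much further in degree two [R3]. There one is free to choose a convenient representative of the isotopy class. Actual invariant sets are known for special representatives, such as ray classes for matings [S-T] and annular systems for rational maps [C-P-T]. We know of no extension of Rees's theorem to arbitrary maps of higher degree.

The chapters are as follows.

*Chapter 1: Homotopy Information.* We classify the sides of a fixed holed sphere as nested, expanding or Anosov, and bound how often high lifts of a path can cross a complete Levy set.

*Chapter 2: The Holed-Sphere Theorem.* This is the main result. In any degree, a maximal fixed holed sphere is isotopic to an actual one which is expanded by $g$, apart from saddle behaviour on its Anosov sides.

*Chapter 3: Sharpness, and Degree Two.* One would like to dispense with the saddle behaviour. We show that this is impossible. We also show that Rees's integer $m$ can always be taken to be $1$.

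*Chapter 4: The Boundary Theorem.* We restrict the critically finite maps which are limits of conjugates of rational maps, and give the counterexample in degree four.

We do not work in the lamination model. Our Boundary Theorem is an analogue of Rees's Admissible Boundary Theorem, and does not contain it. We also leave open exactly which non-Levy obstructions of eigenvalue one can occur on the boundary.

## Chapter 1. Homotopy Information

### 1.1. Fixed holed spheres

A *holed sphere* is a compact connected subsurface $P\ne\overline{\mathbb C}$ bounded by essential loops. It may contain marked points. Its *holes* are the closed discs complementary to its interior.

We call $P$ *fixed* if we are given a component $SP$ of $g^{-1}P$ which is isotopic to $P$ and is mapped homeomorphically. Lifting isotopies defines $SY$ for every $Y$ isotopic to $P$. Similarly, if a disc $D$ is isotopic to a hole, then $\partial D$ has a distinguished lift, and $SD$ is the disc it bounds on the corresponding side. These operations preserve inclusions.

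An annulus about a loop of a Levy cycle is fixed for an iterate of $g$. So results about fixed holed spheres apply to all Levy cycles.

### 1.2. Complete Levy sets

Let $\Gamma$ be a multicurve such that the essential components of $g^{-1}\Gamma$ represent exactly the classes in $\Gamma$. Choose disjoint closed annuli $A_c$ about its loops, avoiding $X\cup U$. The closures of the complementary components are the *gaps*.

The map $g$ is isotopic to a map $f$ in *standard form* [P]: the essential components of $f^{-1}(\bigcup A_c)$ lie in $\bigcup A_c$, and their boundaries include every $\partial A_c$. We call the essential components of $f^{-n}(\bigcup A_c)$ the *level $n$ annuli*. A loop $c$ is *isolated* if, for some $k\ge 1$, $A_c$ is a level $k$ annulus with $f^kA_c=A_c$.

Each gap $G$ contains a unique component $G_1$ of the preimage of a gap with $\partial G\subset\partial G_1$. Put $f_*G=f(G_1)$. If $f_*^kG=G$, collapse the holes of $G$ to points. Then $f^k$ induces a *small map*, whose marked set $B$ consists of these points and $X\cap G$. The *degree* of a periodic gap is the degree of its first return small map.

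Adapting [R2, 1.6], we call $\Gamma$ a *complete Levy set* if the following hold.

- **(L1)** Each loop of $\Gamma$ is isotopic to an iterated preimage of a loop of a Levy cycle contained in $\Gamma$.
- **(L2)** Each periodic gap has degree one, or its first return small map has no Levy cycle.
- **(L3)** No isolated loop lies between two periodic gaps of degree one.

An isolated loop is isotopic to preimages only of loops in its own cycle. By (L1), that cycle is a Levy cycle.

### 1.3. Maps without Levy cycles

We use the following result ([B-D, Theorem A and its corollary], [S-Y, Main Theorem II]).

**Theorem.** *A critically finite map of degree at least two, with marked set $B$ and no Levy cycle, is equivalent to a map $h$ of one of the following kinds.*

***Expanding.*** *Let $B^\infty$ be the union of the cycles containing critical points. The first return map at each point of $B^\infty$ is locally conjugate to a power map. Every other point has a neighbourhood whose preimage components under $h^n$ have diameters tending uniformly to zero.*

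***Anosov.*** *The map $h$ is the quotient by $z\mapsto-z$ of an affine map $z\mapsto Mz+v$ of $\mathbb R^2/\mathbb Z^2$, where the integer matrix $M$ has eigenvalues $0<|\lambda_s|<1<|\lambda_u|$.*

In the Anosov case the four branch values of the quotient are the *cone points*. Eventually periodic points lift to rational points of the plane. As in [R2, 2.10], for every $q\geq1$ and every bounded set $K$,
$$M^{-n}K\cap\tfrac1q\mathbb Z^2\subset\{0\}\quad\text{for all large }n.\tag{1}$$
Indeed, $M$ maps the group $\bigcap_n M^n(\frac1q\mathbb Z^2)$ onto itself. This group cannot have rank one, since the eigenvalues are irrational, nor rank two, since $\det M>1$. So the finite sets $K\cap M^n(\frac1q\mathbb Z^2)$ decrease to a subset of $\{0\}$.

### 1.4. Sides

Fix a complete Levy set. A *side* consists of a loop $c\in\Gamma$, a choice of one of its discs as *outer*, and a level $k$ annulus $A'\subset A_c$ which $f^k$ maps onto $A_c$, outer boundary to outer boundary.

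The side is *nested* if $A_c$ contains another level $k$ annulus on the outer side of $A'$. Otherwise the gap $G$ adjoining $A_c$ on the outer side satisfies $f_*^kG=G$, and the inner disc gives a fixed point $p$ of its small map. If $G$ has degree at least two, the side is *Anosov* when this small map is equivalent to an Anosov map, and *expanding* when it is not.

Suppose that a fixed holed sphere $P$ is a gap or an annulus $A_c$. Each hole of $P$ determines a side, with $k$ the period of the hole under $S$. We call $P$ *maximal* if all its sides are nested, expanding or Anosov.

The type is constant along an $S$-cycle of sides, and so is the property that $p$ is a cone point. For the first return maps of two gaps in one cycle have the forms $ab$ and $ba$. If $ab$ is Anosov, then $a$ and $b$ are orbifold coverings, and $ba$ has the same orbifold signature and, up to sign, the same eigenvalues.

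**1.5. Lemma.** *Every fixed holed sphere $P_0$ is contained, up to isotopy and compatibly with $S$, in one which is maximal for some complete Levy set.*

*Proof.* Let $\Delta$ be a maximal multicurve which contains the classes of $\partial P_0$ and is a union of Levy cycles. Add all essential iterated preimages to obtain $\Gamma'$. Then (L1) holds. So does (L2), because a Levy cycle of a small map would enlarge $\Delta$.

Let $\Delta_0$ be the set of loops violating (L3). Join the periodic gaps of degree one along the annuli of $\Delta_0$ to form *clusters*. These are permuted homeomorphically, so their boundary loops belong to $\Delta\setminus\Delta_0$. Let $\Gamma$ consist of $\Delta\setminus\Delta_0$ and its essential iterated preimages. The loops of $\Delta_0$ are isolated, so $\Gamma\cap\Delta_0=\emptyset$. Hence the clusters are periodic gaps of degree one for $\Gamma$.

Suppose a periodic gap for $\Gamma$ contains a loop of $\Gamma'\setminus\Gamma$. Then its orbit includes a gap containing a loop of $\Delta_0$, so it is a cluster. Every other periodic gap for $\Gamma$ is one for $\Gamma'$. This gives (L2). If a loop violated (L3) for $\Gamma$, an iterate would map the union of its annulus and the two gaps homeomorphically to itself, and the loop would belong to $\Delta_0$. So $\Gamma$ is complete.

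Now $S$ permutes the loops of $\Gamma'$ in $P_0$. Hence $P_0$ lies in a fixed cluster, or is an annulus $A_c$ with $c\in\Gamma$. A fixed gap of degree one is maximal by (L3), since the loop of any non-nested side is isolated. If $P_0=A_c$ is not maximal, one of its sides leads to a gap $G$ of degree one. By (L3), $S$ does not interchange the two sides. So $G$ is fixed, and we take $P=G$. ∎

### 1.6. Crossings

A *crossing* is a subpath lying in some $A_c$ and joining its two boundary loops. For a path $\alpha$ avoiding $X$, let $\iota(\alpha)$ be the least number of successive crossings among paths homotopic to $\alpha$ in $\overline{\mathbb C}\setminus X$ with fixed endpoints. A *track* of an isotopy is the path followed by one point.

**Crossing Lemma.** *Let $\Gamma$ be complete. Given an isotopy, for all large $n$ every lift under $f^n$ of a nonconstant track has $\iota\le4$.*

*Proof.* A crossing of $A_c$ contains a crossing of every level one annulus in $A_c$, and these map to crossings. So $\iota$ does not increase under lifting.

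Tracks starting near $X$ make no crossings. By compactness, the others are homotopic to paths $\beta*\alpha*\beta'$, where $\alpha$ belongs to a finite list and $\beta,\beta'$ make no crossings. Each concatenation creates at most one crossing. It therefore suffices to show that all high lifts of one path $\alpha$ have $\iota\le2$.

If not, König's lemma gives successive lifts $\alpha_n$ with $\iota(\alpha_n)=r\ge3$ for all $n\ge n_0$. Homotope $\alpha_{n_0}$ so that it makes exactly $r$ crossings, joined by paths in gaps. No joining path can be homotoped into the boundary of its gap. Since $\iota$ never drops, the same is true for all later $\alpha_n$, and each annulus they cross is itself of level one.

Thus the annuli crossed, and the gaps containing the joining paths, have infinite backward orbits in finite sets. So these annuli are isolated and these gaps are periodic.

Suppose one of the gaps has degree at least two. In the model $h$ of its small map we obtain paths $a_n$ with $ha_{n+1}=a_n$. They join points of noncritical cycles in $B$, otherwise avoid $B$, and cannot be homotoped into small neighbourhoods of points of $B$.

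If $h$ is expanding, their diameters tend to zero, a contradiction. If $h$ is Anosov, $a_n$ lifts to a path in a translate of $M^{-n}K$, starting at its centre, where $K$ is a fixed round disc about $0$. By (1), this convex set eventually contains no other lift of a point of $B$. This is again a contradiction.

So both gaps adjoining the second crossing have degree one, contrary to (L3). ∎

## Chapter 2. The Holed-Sphere Theorem

Call a holed sphere $Y$ isotopic to $P$ *absorbing* if, for every $Q$ isotopic to $P$ and disjoint from $U$, we have $S^nQ\subset Y$ for all large $n$.

**2.1. The Holed-Sphere Theorem.** *Let $g$ have any degree at least two, and let $P$ be a maximal fixed holed sphere. There are a holed sphere $Y$ isotopic to $P$ and a decomposition $\partial Y=\partial^+\cup\partial^-$ such that*
$$SY\cap\partial^+=\emptyset,\qquad Y\cap S\partial^-=\emptyset .$$
*A boundary loop on a nested or expanding side lies wholly in $\partial^+$. A boundary loop on an Anosov side is a union of closed arcs lying alternately in $\partial^+$ and $\partial^-$: one of each if $p$ is a cone point, and two of each otherwise.*

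*If no side is Anosov, then $SY\subset\operatorname{int}Y$, and $Y$ is absorbing.*

### 2.2. Outline of proof

We treat one side at a time. Following [R2, 2.4], and behind it [Fr], we lift an isotopy between $g$ and a model map many times. On nested and expanding sides we find a ring which the lifted tracks cannot cross. On Anosov sides we use long thin rectangles, as in [R2, 2.10]. The sides are assembled in 2.9.

### 2.3. Absorbing sides

Fix a side and put $F=g^k$. A *disc* now means a closed disc isotopic to its outer disc. Let $D^*$ be the disc bounded by the lift of $\partial D$ under $F$ which belongs to the side. Write $D^{*n}$ for the $n$-th such pull-back, and $D\Subset E$ for $D\subset\operatorname{int}E$.

The side is *absorbing* if there is a disc $D\Subset D^*$ with the following property: whenever $\partial E\cap U=\emptyset$, we have $D\subset E^{*n}$ for all large $n$.

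**Lemma.** *A side which is absorbing for $F^N$ is absorbing for $F$.*

*Proof.* Let $D$ be the disc for $F^N$. Applying the hypothesis to $E,\dots,E^{*(N-1)}$ gives $D\subset E^{*n}$ for all large $n$. Choose discs
$$D=D_{N-1}\Subset\dots\Subset D_0\Subset D^{*N}.$$
The union $K$ of the $D_j^{*j}$ lies in $E^{*n}$ for all large $n$. After a small perturbation, the boundaries of these discs cross finitely often. Add to $K$ its unmarked complementary components. The result is a disc $\hat D$, which also lies in $E^{*n}$ for large $n$.

For $j<N-1$ we have $\hat D^*\supset D_j^{*(j+1)}\Supset D_{j+1}^{*(j+1)}$. Also $\hat D^*\supset D^{*N}\Supset D_0$. Hence $\hat D\Subset\hat D^*$. ∎

### 2.4. Barriers

Let $V$ be empty, or a union of disjoint closed discs each meeting $X$. In this section $F$ may be any branched covering for which $V$ and $X\cup V$ are forward invariant, and $X\cup V$ contains the critical values. Isotopies fix $X\cup V$, and boundaries of discs avoid $V$.

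Let $\phi=F\theta$, with $\theta$ isotopic to the identity. For any $\psi$ isotopic to the identity, lifting the isotopy gives $\psi_n$ with $\phi^n\psi_n=\psi\phi^n$. Put $\Theta_n=\theta_0\theta_1\cdots\theta_{n-1}$. Then
$$F\Theta_{n+1}=\Theta_n\phi .$$
Let $D^0$ be a disc, and let $D^j$ be its successive pull-backs under $\phi$. We have $(\Theta_nD^j)^*=\Theta_{n+1}D^{j+1}$ and $(\psi D^0)^{*n}=\Theta_n\psi_nD^n$.

**Barrier Lemma.** *Suppose that, for every $\psi$, we have $\psi_nD^0\Subset D^1$ for all $n\ge n(\psi)$. Then there is a disc $D\Subset D^*$ such that every disc $E$ satisfies $D\subset E^{*n}$ for all large $n$.*

*Proof.* Pulling back gives $\psi_nD^j\Subset D^{j+1}$ whenever $n-j\ge n(\psi)$. Apply this to $\psi=\Theta_i^{-1}$ for $i=1,2$, whose lifts are $\Theta_{n+i}^{-1}\Theta_n$. For some $n_0$,
$$\Theta_nD^j\Subset\Theta_{n+i}D^{j+1}\qquad(i=1,2,\quad n-j\ge n_0).$$
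Put $D=\Theta_{n_0}D^0$. The case $i=1$ gives $D\Subset D^*$. The case $i=2$ gives $D\subset\Theta_{n_0+2j}D^j$ for all $j$.

Write $E=\psi^{-1}D^0$, and take $n=n_0+2j$ with $j$ large. Then $\psi_nD^j\subset D^{j+1}\subset D^n$, so $D\subset\Theta_n\psi_n^{-1}D^n=E^{*n}$. Since $D\subset D^*$, this persists for all larger $n$. ∎

### 2.5. Nested sides are absorbing

By 2.3 we may replace $k$ by $5k$. Then at least five level $k$ annuli lie in $A_c$ on the outer side of $A'$. Take $\phi=f^k$ and $V=\emptyset$, and let $D^0$ be the outer disc of $A_c$.

A path from $D^0$ to the complement of $\operatorname{int}D^1$ crosses all five annuli. So its image under $\phi$ has $\iota\ge5$. By the Crossing Lemma, no track of $\psi_n$ does this when $n$ is large. The Barrier Lemma applies. ∎

### 2.6. Contraction at a fixed scale

Let $h$ be expanding. Let $W$ be a union of small round discs $W_b$ about the points $b\in B^\infty$, with $h(W)\subset\operatorname{int}W$. Put $K=\overline{\mathbb C}\setminus\operatorname{int}W$. By compactness, for every small $\varepsilon>0$ and all large $N$:

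> **(2)** If $h^N\alpha$ has diameter at most $3\varepsilon$ and lies within $\varepsilon$ of $K$, then the path $\alpha$ has diameter at most $\varepsilon/2$.

Call a map $\phi$ with $\phi(W)\subset\operatorname{int}W$ *$\varepsilon$-contracting* if a path has diameter at most $\varepsilon/2$ whenever its image lies in $K$ and has diameter at most $\varepsilon$.

**Lemma.** *If $\phi$ is $\varepsilon$-contracting, then, for any compact family of paths in $K$, all lifts under $\phi^n$ have diameter at most $\varepsilon$ for large $n$.*

*Proof.* Suppose a path in $K$ can be cut into $r$ pieces of diameter at most $\varepsilon$. Each lift lies in $K$ and can be cut into $\lceil r/2\rceil$ such pieces. ∎

### 2.7. Expanding sides of $P$ are absorbing

Let $G$ be the adjacent gap and $h$ the model of its small map. The fixed point $p$ is not critical. By 2.3 we may pass to iterates, so assume that $h$ fixes every point of $B^\infty$.

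The difficulty here is that a point of $B^\infty$ may come from a hole of $G$, where (T) says nothing.

*Step 1: trapping discs.* Let $b\in B^\infty$. If $b$ is a marked point of $G$, it belongs to a critical cycle of $g$, and we put $V_b=U_b$.

Otherwise $b$ comes from a hole, bounded by some $A_c$. The level $k$ annulus in $A_c$ adjoining $G$ maps onto $A_c$ with degree greater than one. So $c$ is not isolated, and we have a nested side whose outer disc is this hole. Let $V_b\Subset V_b^*$ be its absorbing disc from 2.5.

For large $m$, each such $V_b$ lies in the corresponding hole of the $m$-th pull-back of $G$. Use the other holes of this pull-back, and small discs about the remaining marked points, to obtain disjoint discs $V_b$ for all $b\in B$. Put $V=\bigcup_{b\in B^\infty}V_b$.

If $E$ is a disc for our original side and $\partial E$ avoids $U$, then $\partial E^{*m}$ avoids $V$ for large $m$. To see this for a hole $b$, apply the absorbing property of $V_b$ to a disc disjoint from $\partial E$. It is therefore enough to absorb discs whose boundaries avoid $V$.

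*Step 2: a model.* In the sphere of $h$, choose small closed discs $Z'\Subset Z$ about $p$, avoiding $W$ and $B\setminus\{p\}$. Choose a small $\varepsilon<\operatorname{dist}(Z',\partial Z)$. Take $N$ satisfying (2), and so large that the component of $h^{-N}Z$ containing $p$ lies in $Z'$. Replace $F$ and $h$ by their $N$-th iterates.

For $b\in B\setminus B^\infty$, choose disjoint discs $W_b$ about $b$, of diameter at most $\varepsilon$, avoiding $W$ and $\partial Z$. Let $H$ be the complement of the interiors of all the $W_b$, $b\in B$.

Use the equivalence to identify the two spheres so that $V_b=W_b$, with the marked points in $V_b$ very close to $b$. Then $F$ is isotopic, fixing $X\cup V$, to a map $F\theta$ which equals $h$ on $h^{-1}H$. Indeed, the identification lifts to a homeomorphism between $h^{-1}H$ and the corresponding component of $F^{-1}H$. By the equivalence, its extension over the holes can be chosen isotopic to the identity. For $b\in B^\infty$ there is room to keep $V_b$ fixed, because $V_b\Subset V_b^*$.

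Define $\phi$ to be $h$ on $h^{-1}W$ and $F\theta$ elsewhere, and put $F'=\phi\theta^{-1}$. Then $F'$ satisfies the requirements of 2.4. It differs from $F$ only at points which it maps into $V$. So $F$ and $F'$ give the same pull-backs of discs whose boundaries avoid $V$.

*Step 3: the barrier.* The map $\phi$ is $\varepsilon$-contracting. For suppose that $\phi\alpha\subset K$ has diameter at most $\varepsilon$. If $\alpha$ lies in one hole of $h^{-1}H$ over some $b\notin B^\infty$, then $h\alpha\subset W_b$. Otherwise $\alpha$ meets the boundary of each such hole which it enters. Then $h\alpha$ lies in the union of $\phi\alpha$ and those $W_b$, $b\notin B^\infty$, which meet $\phi\alpha$. In both cases (2) applies.

Let $D^0$ be the complement of $\operatorname{int}Z$. The complement of $D^1$ lies in $Z'$. By 2.6, $\psi_n$ moves points by at most $\varepsilon$ when $n$ is large. So $\psi_nD^0\Subset D^1$, and the Barrier Lemma applies to $F'$. ∎

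### 2.8. Coordinates for an Anosov gap

Let $f_*^kG=G$, with Anosov model $h$. Put $F=g^k$, and let $p$ be any fixed point of $h$. Remove from $G$ discs about its marked points, containing the $U_x$ where these are defined. Now $G$ has one hole $E_b$ for each $b\in B$.

Choose $\phi=F\theta$ so that a component $G_1$ of $\phi^{-1}G$ has as its holes the $E_b$ and some unmarked discs. The equivalence gives maps $\pi_0,\pi_1$ which collapse the holes of $G,G_1$ to the points of $B,h^{-1}B$, are otherwise injective, and satisfy $h\pi_1=\pi_0\phi$ on $G_1$. Moreover $\pi_1=\kappa\pi_0$, where $\kappa$ is homotopic to the identity through maps which fix $B$ and preserve its complement.

Lift this homotopy to obtain $\kappa_n$ with $h^n\kappa_n=\kappa h^n$, and set $\pi_{n+1}=\kappa_n\pi_n$. By induction, $h\pi_{n+1}=\pi_n\phi$ on $G_1$, and $\pi_n$ collapses exactly the holes of
$$G_n=\{x:x,\phi x,\dots,\phi^{n-1}x\in G_1\}$$
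to the points of $h^{-n}B$. Put $\Pi_n=\pi_n\Theta_n^{-1}$.

Let $(u,s)$ be eigencoordinates in the plane, centred at a lift of $p$. Put $u_n=|\lambda_u|^nu$ and $s_n=|\lambda_s|^ns$. Let $d_n$ be the quotient on the sphere of the metric $\max(|du_n|,|ds_n|)$. The following hold.

- **(A1)** Given a compact family of paths, the $\Pi_n$-images of their lifts under $F^n$ have $d_n$-diameters bounded independently of $n$.
- **(A2)** $d_n(\Pi_nx,\Pi_{n+1}x)\le C_0$, for a constant $C_0$ independent of $n$ and $x$.
- **(A3)** $h\Pi_{n+1}x=\Pi_nFx$ whenever $\Pi_{n+1}x\notin h^{-1}B$.
- **(A4)** Given $r$, for large $n$ the square $|u_n|,|s_n|\le r$ contains no lift of a point of $B$, except possibly its centre. It projects isometrically to the sphere, after division by $\pm1$ if $p$ is a cone point.

Property (A3) is immediate, and (A4) follows from (1) applied to a larger square.

For (A1), cover the sphere of $h$ by finitely many open sets whose preimages in the plane have components of $d_0$-diameter at most one. Cut the paths into boundedly many pieces, each mapped by $\pi_0$ into one of these sets. Let $\alpha$ be a lift of a piece under $\phi^n$. Either $\pi_n\alpha$ is a point, or it equals $\pi_n(\alpha\cap G_n)$, in which case $h^n\pi_n\alpha\subset\pi_0\phi^n\alpha$. So it has $d_n$-diameter at most one. Finally, $\Theta_n^{-1}$ takes lifts under $F^n$ to lifts under $\phi^n$.

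For (A2), write $\Pi_{n+1}=\kappa_n\pi_n\theta_n^{-1}\Theta_n^{-1}$. The bound just proved applies to the tracks of $\theta_n$. The tracks of $\kappa_n$ are lifts of a compact family under $h^n$, so they too have bounded $d_n$-diameter.

### 2.9. End of proof of the Holed-Sphere Theorem

Let $m$ be a large common multiple of the periods of the sides. In each cycle of sides, of period $k$, choose one side. We shall find discs $D_0,\dots,D_k=D_0^*$ for it, with boundary decompositions $\partial^\pm D_i$ (that of $D_k$ lifted from that of $D_0$), such that:

a) $\partial^+D_i\subset\operatorname{int}D_{i+1}$ and $\partial^-D_{i+1}\subset\operatorname{int}D_i$;

b) all the $\partial D_i$ lie in one annulus isotopic to $A_c$;

c) each $D_i$ lies in the hole of $S^jP$ on this side, for $m-k<j\le m$.

For an absorbing side, take $D=D_0\Subset D_1\Subset\dots\Subset D_k=D^*$, with $\partial^-$ empty.

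For an Anosov side, put $n=m/k-1$ and
$$R_i=\{|u_n|\le r|\lambda_u|^{-i/k},\ \ |s_n|\le r|\lambda_s|^{-i/k}\}\qquad(0\le i\le k).$$
Here $r$ is large and fixed before $m$, and generic, so that the boundaries avoid the collapsed points. By (A4) the $R_i$ project to discs. Let $D_i$ be the closure of the complement of $\Pi_n^{-1}R_i$ for $i<k$, and of $\Pi_{n+1}^{-1}R_k$ for $i=k$. By (A3), $D_k=D_0^*$.

Let $\partial^+$ correspond to the edges on which $|u_n|$ is constant, and $\partial^-$ to the other edges. The numbers of arcs are as stated in the theorem. Property a) is clear for $i<k-1$. For $i=k-1$ it follows from (A2), because the margins are proportional to $r$. Property b) follows similarly, using a much smaller and a much larger square.

The holes in c) are the $n$-th pull-backs of $k$ fixed discs. The boundaries of those discs are joined to $\partial E_p$ by compact families of paths. By (A1), the boundaries of the pull-backs have $\Pi_n$-images within bounded $d_n$-distance of $p$. This proves c) for large $r$.

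Now give $Y$ the holes $S^iD_{k-1-i}$, $0\le i<k$, for every cycle. By c) these lie in distinct holes of $S^mP$. So they are disjoint, and $Y$ is isotopic to $P$. On each side, the holes of $Y$ and $SY$ are the images under a power of $S$ of a consecutive pair $D_j,D_{j+1}$. By b), the relations a) are preserved. This gives the two required disjointness statements.

If no side is Anosov, each hole of $Y$ lies in the interior of a hole of $SY$. It also lies in a hole of $S^nQ$ for all large $n$. So $SY\subset\operatorname{int}Y$ and $Y$ is absorbing. ∎

## Chapter 3. Sharpness, and Degree Two

**3.1. The Sharpness Theorem.** *Let $P$ be a maximal fixed holed sphere with an Anosov side.*

*(i) No holed sphere isotopic to $P$ is absorbing.*

*(ii) Suppose $P$ is not an unmarked annulus with exactly one Anosov side. Then $g$ is isotopic to a map satisfying (T) for which no $Y$ isotopic to $P$ has $SY\subset\operatorname{int}Y$.*

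Thus, for every $g$, an absorbing holed sphere isotopic to $P$ exists if and only if $P$ has no Anosov side. We have not decided (ii) in the excluded case, which does not arise in the setting of [R2].

### 3.2. Escaping points

Let $\Sigma$ be the covering of $\overline{\mathbb C}\setminus X$ with group $\pi_1(P\setminus X)$, with the punctures in $P$ filled in. It consists of a copy $\tilde P$ of $P$ and one half-open annulus for each hole. Lifting paths which start in $P$ defines a map $S:\Sigma\to\Sigma$. Every $Y$ isotopic to $P$ has a unique compact lift $\tilde Y$, compatibly with inclusions and with $S$. A point *escapes* if its $S$-orbit lies in no compact set.

Use the notation of 2.8 for the Anosov side, choosing $\pi_0$ so that $\partial E_p$ is the circle of directions at $p$. Let $\sigma_r\subset G$ be the arc from $\partial E_p$ lying over the segment $u=0$, $0\le s\le r$. It is embedded and meets no other hole, since the stable direction is irrational. Let $x\in\Sigma$ be its endpoint.

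**Lemma.** *If $r>C_1=C_0/(1-|\lambda_s|)$, then $x$ escapes.*

*Proof.* Let $x_j$ be the projection of $S^{kj}x$ to the sphere. By construction, $\Pi_jx_j$ has coordinates $u=0$, $|s_j|=r$. Sum the errors (A2) from level $n+j$ down to level $n$, and use (A4). For fixed $j$ and large $n$ this gives
$$d_n(\Pi_nx_{n+j},p)\ge|\lambda_s|^{-j}(r-C_1).$$
If $x$ did not escape, the points $S^{kj}x$ could be joined to $\tilde P$ by a compact family of paths. Since $\Pi_n(S^{kn}P)=\{p\}$, property (A1) would bound the left side independently of $j$ and $n$. ∎

### 3.3. Proof of the Sharpness Theorem

For (i), take $r>C_1$ and a holed sphere $Q\supset P\cup\sigma_r$, isotopic to $P$ and disjoint from $U$. Since $x$ escapes, no $Y$ contains $S^nQ$ for all large $n$.

For (ii), start with the standard form $f$. For each cycle of Anosov sides, let $\pi_0$ be a blow-up by circles of directions at every point of $B$. Choose $\kappa$ supported in tiny discs about the points of $h^{-1}B\setminus B$, so that $\kappa\pi_0$ is such a blow-up there too. By an isotopy near $G$, arrange that $f^k=\pi_0^{-1}h\kappa\pi_0$ on $G_1$.

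Enlarge $P$ by the isolated annuli of its Anosov sides, so that it reaches the Anosov gaps. Then $f$ maps $P$ homeomorphically onto itself. By the Oxtoby–Ulam theorem [O-U], an isotopy inside $P$ makes it preserve area there. Finally, arrange (T) by isotopies near the critical cycles.

For this map we may take $\Theta_n$ to be the identity and $C_0$ as small as we please. Also, $f^k$ acts on $\sigma_1$ as $h$ does. So $S^{2k}$ carries every point of $\sigma_1$, other than its initial point, eventually into the part where $\lambda_s^2\le s\le1$. We choose $C_1<\lambda_s^2$, so all these points escape. Thus each Anosov end of $\Sigma$ contains an unbounded connected set which starts on $\partial\tilde P$ and otherwise consists of escaping points. Call it a *ray*.

Suppose $SY\subset\operatorname{int}Y$. Then no point of $\tilde Y$ escapes. If $\tilde Y$ missed $\tilde P$, it would lie in one end. Then $P$ would be an unmarked annulus, both ends would be Anosov, and $\tilde Y$ would meet a ray. So $K=\tilde Y\cap\tilde P$ is nonempty.

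Now $S$ maps $K$ into its interior relative to $\tilde P$. Since area is preserved, $SK$ equals this interior, and is therefore open and closed. Hence $\tilde P\subset\operatorname{int}\tilde Y$. So $\tilde Y$ contains escaping points of a ray, a contradiction. ∎

**3.4. Corollary.** *Let $g$ have degree two, with a nondegenerate Levy cycle and no degenerate one. There is a maximal fixed holed sphere $P$ with $\ell\ge2$ holes, cyclically permuted by $S$. One of the following holds.*

***Expanding Case.*** *No side is Anosov. There is an absorbing $Y$ isotopic to $P$ with $SY\subset\operatorname{int}Y$.*

***Anosov Case.*** *Every side is Anosov. The saddle-type $Y$ of 2.1 exists for $g$ itself. For some map isotopic to $g$ and satisfying (T), no $Y$ isotopic to $P$ has $SY\subset\operatorname{int}Y$.*

*Proof.* By [R2, 1.11], there is a fixed loop or holed sphere. Enlarge it to a maximal $P$ by 1.5. As $SP$ has degree one, both critical values lie in one hole of $P$. For every other hole $D$, the map $g:SD\to D$ is a homeomorphism. So a cycle of holes not including the first would give a degenerate Levy cycle. So would the case $\ell=1$. Hence there is just one cycle of sides, and 2.1 and 3.1 apply. ∎

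### 3.5. Note

In the Expanding Case, $\operatorname{int}SY$ plays the part of the set $Y$ in Rees's Expanding Fixed Set Case. We allow it to contain noncritical periodic marked points.

Rees uses a saddle-type set, for an iterate $g^m$, when an Anosov gap adjoins a periodic loop or gap of period $m$. The corollary shows that this is needed only when the Anosov gap adjoins $P$ itself, and then $m=1$. In all her other cases there is an expanding fixed set. The Anosov Case occurs [R2, 1.19, Example 3].

For saddle-type sets we give the two crossing conditions, but not her further description of the components of $Y\setminus g^mY$. Our count of arcs also distinguishes cone points, which hers does not.

## Chapter 4. The Boundary Theorem

Let $\mathcal R$ be the set of branched coverings topologically conjugate to rational maps, and $\overline{\mathcal R}$ its closure under uniform convergence.

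The *Thurston matrix* $T$ of a multicurve has entries $T_{cc'}=\sum1/\deg$, summed over the components of $g^{-1}c'$ isotopic to $c$. Its spectral radius is the *eigenvalue* of the multicurve.

**4.1. The Boundary Theorem.** *Let $g\in\overline{\mathcal R}$ be critically finite and satisfy (T). Then:*

*a) neither $g$ nor any small map of an iterate of $g$ is equivalent to an Anosov map;*

*b) every Levy cycle of $g$ is degenerate;*

*c) every multicurve has eigenvalue at most one.*

*In particular, let $g$ have degree two, let $X$ be its postcritical set, and suppose there is no degenerate Levy cycle. Then $g$ is equivalent to a rational map.*

The last statement follows from a) and b), because a degree two map is equivalent to a rational map, is equivalent to an Anosov map, or has a Levy cycle [R2, 1.1]. When every critical orbit contains a periodic critical point, the stability of obstructions already follows from the modulus inequality in [McM, Theorem B.4]. The content of the theorem lies in the remaining cases.

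Iterates of $g$ also belong to $\overline{\mathcal R}$. We use the fact that inverse branches persist. If $F$ has a local inverse near a compact set, then any branched covering close to $F$ has a nearby local inverse there. This follows by counting preimages with their local degrees, which are all positive.

### 4.2. Proof of a) and b)

For a), apply 2.8, with $\Gamma$ empty in the case of $g$ itself. Take for $p$ a periodic point of $h$ outside $B$. Pass to an iterate so that $p$ is fixed and the eigenvalues at $p$ are positive.

Let $R$ be the square $|u_n|,|s_n|\le r$. By (A3) and (A4), for large $n$ there is an inverse branch $J$ of $F$ on $\Pi_n^{-1}R$ with $\Pi_{n+1}J=h^{-1}\Pi_n$. Since $\Pi_n$ only collapses finitely many discs, we can replace it by a homeomorphism within $d_n$-distance one. By (A2), in the resulting coordinates $J$ differs from $(u_n,s_n)\mapsto(u_n/\lambda_u,s_n/\lambda_s)$ by an amount bounded independently of $r$.

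For large $r$, the fixed point index of $J$ in $R$ is therefore $-1$. This persists under perturbation and is invariant under conjugation. But the index of a holomorphic map is nonnegative. This proves a).

For b), enclose a Levy loop in a maximal holed sphere $P$ fixed by an iterate. By a) and 2.1, there is $Y$ with $SY\subset\operatorname{int}Y$. A nearby map in $\mathcal R$ has an inverse branch $S'$, homotopic to $S$, with $S'Y\subset\operatorname{int}Y$. It is holomorphic for some complex structure, so its iterates converge to a constant by the Schwarz–Pick lemma. It is also a homotopy equivalence of $Y$. Hence $Y$ is a disc, and the Levy cycle is degenerate. ∎

### 4.3. Proof of c)

Suppose some eigenvalue $\lambda$ exceeds one. Pass to an irreducible submulticurve, so that $Tv=\lambda v$ for a positive vector $v$. Add its iterated preimages and take a standard form $f$. Count only those annuli whose orbits stay over the submulticurve. Give an annulus covering $A_{c'}$ with degree $e$ the weight $v_{c'}/e$.

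The level $n$ annuli in $A_c$ have total weight $\lambda^nv_c$, so their number tends to infinity. Choose $N$ so that $\lambda^Nv_c-2\max v>v_c$ for all $c$. In each $A_c$, discard the level $N$ annulus nearest to each end. The remaining weight exceeds $v_c$.

Use 2.4 with $F=g^N$ and $\phi=f^N$. The tracks of $\theta$ make boundedly many crossings. So the tracks of $\theta_n$ cross boundedly many level $Nn$ annuli. For large $n$ they cannot cross a discarded annulus, and $\theta_n$ maps the remaining annuli into $\operatorname{int}A_c$.

Thus each annulus $\Theta_nA_c$ contains in its interior disjoint essential components of the $F^{-1}\Theta_nA_{c'}$, of total weight greater than $v_c$. This persists under perturbation. For a nearby holomorphic map, let $\mu_c$ be the moduli of the annuli $\Theta_nA_c$. Grötzsch's inequality then fails at an index minimizing $\mu_c/v_c$. ∎

### 4.4. An obstructed limit of rational maps

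It is natural to hope that the last statement of 4.1 holds in every degree. It does not, and the bound in c) is attained.

**Proposition.** *There is a critically finite map $h$ of degree four, satisfying (T) and having no Levy cycle, which is not equivalent to a rational map but is a uniform limit of conjugates of the maps*
$$R_t(z)=z^2+t/z^2,\qquad t>0.$$

We need one lemma. Let $h$ be expanding and let $W$ be as in 2.6.

**4.5. Lemma.** *Given $\delta>0$, the following holds for every critically finite $h'$ close enough to $h$. If $\phi$ is isotopic to $h'$, fixing $W$ and the marked points of $h'$, then a conjugate of $\phi$ is within $\delta$ of $h$.*

*Proof.* Choose $\varepsilon$ small and $N$ as in (2). If $h'$ is close to $h$, then $h'^N$ is $\varepsilon$-contracting. Write $\phi=h'\theta$, and let $\theta_n$ now be the lift of $\theta$ under $h'^n$. Since $\theta_nh'=h'\theta_{n+1}$, all the maps $h'\theta_n$ are conjugate to $\phi$. By 2.6, $\theta_{Nn}$ moves points by at most $\varepsilon$ for large $n$. ∎

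### 4.6. Proof of the Proposition

Put $\rho=t^{1/4}$ and $v=2\sqrt t$. The critical points of $R_t$ are $0,\infty,\pm\rho,\pm i\rho$, and its critical values are $\infty,\pm v$.

*The obstructed map.* Fix a small $t_0$. The map $R_{t_0}$ has a fixed point $\beta$ near $1$, with a preimage $\beta'=\sqrt{t_0}/\beta$, and $0<\beta'<v<\rho$. Let $\tau$ be an odd homeomorphism, commuting with complex conjugation and supported in $|z|<\rho$, with $\tau(v)=\beta'$. Then $g=\tau R_{t_0}$ is critically finite, with $X=\{\pm\beta',\beta,\infty\}$.

The circle $|z|=1/2$ has two preimages, near $|z|=2^{-1/2}$ and $|z|=\sqrt{2t_0}$. Both are isotopic to it and have degree two, so its eigenvalue is one. Since $g$ has a periodic critical point, it is not a torus quotient. By Thurston's theorem [D-H], it is not equivalent to a rational map.

Factor $g$ as $z\mapsto z^2$ followed by $w\mapsto\tau(w+t_0/w)$. A loop separating $\pm\beta'$ lifts with degree two under the second factor. Any other loop bounds a disc containing $\infty$ but not $\pm\beta'$. Its two lifts under the second factor separate $0$ from $\infty$, and so lift with degree two under the first. Thus there is no Levy cycle. By 1.3, $g$ is equivalent to an expanding map $h$.

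*Perturbations.* Put $x_0=\rho$, and let $x_{j+1}\in(\rho,\beta)$ be the preimage of $x_j$ under $g$. These points increase to $\beta$. Let $w_n\in(\beta',\rho)$ satisfy $g(w_n)=x_{n-1}$, so that $w_n\to\beta'$. Choose odd homeomorphisms $\tau_n$, commuting with conjugation, supported near $\pm\beta'$ and tending to the identity, with $\tau_n(\beta')=w_n$. Then $g_n=\tau_ng\to g$, and $g_n$ has the critical cycle
$$\rho\mapsto w_n\mapsto x_{n-1}\mapsto\dots\mapsto x_0=\rho .$$

We claim that $g_n$ is equivalent to some $R_{t_n}$. For $t<1/16$ we have $v<\rho$ and $R_t(v)=1/4+4t<1/2$. Also $R_t(x)\le2x^2<x$ for $\rho\le x<1/2$.

For $n\ge2$, let $t_n$ be the least $t>0$ for which $R_t^j(v)\le\rho$ for some $1\le j\le n$. It exists: this inequality fails for all small $t$, and holds for $t=1/256$, $j=2$. At $t_n$ equality holds for some $j$. We must have $j=n$, since otherwise $R^{j+1}(v)=v<\rho$, contrary to minimality. Hence, for $R=R_{t_n}$,
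$$-v<0<v<\rho=R^n(v)<R^{n-1}(v)<\dots<R(v).$$
This is the same order as for $g_n$. Take a homeomorphism which commutes with conjugation, preserves the real order and matches the postcritical sets. It lifts to another such homeomorphism, which agrees with it on the postcritical set. The two are isotopic by the Alexander trick in each half-plane. This proves the claim.

*The limit.* All these maps are conjugate to $z^2$ near $\infty$. So the equivalences can be chosen to be conjugacies there, and their isotopies to be constant there. Any twisting about $\infty$ is removed by Dehn twists, since a double twist lifts to a single one.

Apply 4.5 with $h'=h$. We obtain a conjugate $\chi g\chi^{-1}$ as close to $h$ as we please, and equal to $h$ on $W$. For large $n$, the map $h'=\chi g_n\chi^{-1}$ is also close to $h$ and equal to it on $W$. It is isotopic, fixing $W$ and its postcritical set, to a conjugate of $R_{t_n}$. A second application of 4.5 gives conjugates of the $R_{t_n}$ converging to $h$. ∎
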